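\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbb U}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}

\title[SLE avoiding a disk]{An exact formula for chordal SLE avoiding a disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the probability that chordal $\SLE_{8/3}$ in the unit disk from $e^{ix}$ to $1$ stays outside the centered disk of radius $q$. The answer is a one-dimensional integral of theta functions. It shows that the hitting probability is asymptotic to $\frac{4\pi}{3\sqrt3}q^{2/3}\sin^2(x/2)$ as $q\to0$, and it gives the exact asymptotics as $q\to1$. The formula is one case of a result for every $\kappa\in(0,8)$ and every connected hole. When the curve is weighted by the Brownian loop measure, we find the joint law of the side on which it passes the hole and the modulus of the annulus that remains.
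\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the probability that a chordal Schramm--Loewner evolution misses a hole in its domain.

For $\kappa=8/3$ and an obstacle attached to the boundary, the answer is the restriction formula $\Phi'(0)^{5/8}$ of Lawler, Schramm and Werner \cite{LSW}. For an obstacle in the interior, a new function of two variables is needed. Let $\gamma$ be a chordal $\SLE_{8/3}$ in the unit disk $\U$ from $e^{ix}$ to $1$, where $0<x<2\pi$. Write $q=e^{-r}$ and
\[
F(r,x)=P\{\operatorname{dist}(0,\gamma)>q\}.
\]
Bauer \cite{Bauer} derived a parabolic equation for $F$ and a Feynman--Kac representation. He proved that $\ln F\sim-5\pi x/(8r)$ as $q\nearrow1$ for $x\le\pi$, and conjectured that $1-F$ is asymptotic to a multiple of $q^{2/3}\sin^2(x/2)$ as $q\searrow0$. The conjecture follows from later work of Lawler and Rezaei \cite{LR}, which leaves the constant undetermined.

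Here we compute $F$. Put $S(x)=2\sin(x/2)$ and
\begin{equation}\label{E:def}
E(x)=S(x)\prod_{k=1}^\infty\frac{1-2q^{2k}\cos x+q^{4k}}{(1-q^{2k})^2},\qquad
\eta(r)=q^{1/12}\prod_{k=1}^\infty(1-q^{2k}).
\end{equation}
We show in Theorem \ref{T:83} that $F(r,x)=G(r,x)+G(r,2\pi-x)$, where
\begin{gather}
G(r,x)=-\frac{S(x)^{5/4}E(x)^{3/4}}{4\eta(r)}\ \mathrm{f.p.}\!\int_0^x\frac{K_{8/3}(r,x-2u)}{[E(u)E(x-u)]^{3/2}}\,du,\label{E:G83}\\
K_{8/3}(r,y)=\sqrt{\frac\pi r}\,\sum_{k\in\mathbb Z}(-1)^{k-1}k\,
\exp\Big(-\frac3{16r}\big(y-4\pi(k-\tfrac13)\big)^2\Big),\label{E:K83}
\end{gather}
and f.p.\ denotes Hadamard's finite part. The two terms of $F$ correspond to the two sides on which $\gamma$ can pass. In Theorems \ref{T:small} and \ref{T:thin} we deduce, for fixed $x$,
\begin{align}
1-F(r,x)&=\frac{4\pi}{3\sqrt3}\,q^{2/3}\sin^2(x/2)+O(rq^2),&&q\searrow0,\label{E:small}\\
F(r,x)&\sim\Big(\frac{\pi S(x)}r\Big)^{5/4}\Big[e^{-\frac{5\pi x}{8r}}+e^{-\frac{5\pi(2\pi-x)}{8r}}\Big],&&q\nearrow1.\notag
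\end{align}

Our main result, Theorem \ref{T:main}, covers holes of any shape and all $\kappa\in(0,8)$, which is the whole range in which a hole can be missed. Throughout,
\[
\beta=\frac4\kappa,\qquad b=\frac{6-\kappa}{2\kappa},\qquad c=b(3\kappa-8),\qquad n=-2\cos\pi\beta.
\]
Following Lawler \cite{Lawler}, we weight $\gamma$ by $e^{c\Lambda/2}$, where $\Lambda$ is the Brownian loop measure of the loops that meet both $\gamma$ and the hole. For $\kappa\le4$ this is the definition of $\SLE_\kappa$ in the doubly connected domain, and for $\kappa=8/3$ and $\kappa=6$ the weight is $1$. We find the joint distribution of the side on which $\gamma$ passes and the modulus of the annulus left around the hole. In particular, we obtain the chordal partition function of the annulus and the analogue of Schramm's left passage formula \cite{Schramm}.

The differential equation for annulus partition functions was studied by Dub\'edat \cite{Dubedat} for $\kappa=6$, and by Zhan \cite{Zhan12,Zhan15} and Lawler \cite{Lawler} for $\kappa\le4$. Its solution space is infinite-dimensional. Byun, Kang and Tak \cite{BKT}, whose work is the closest to ours, constructed a family of explicit solutions for every $\kappa$ by the method of screening, and the integral we use is theirs. Our contribution is to determine which superposition of these solutions is the SLE partition function, and to prove it. To our knowledge, the passage problem had been solved only for $\kappa=2$ \cite{Hagendorf} and $\kappa=4$ \cite{HBB}; see \cite{AB,HLW} for further results at $\kappa=4$.

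There are related exact results without marked boundary points. The law of the modulus cut out by a loop was found in \cite{ALS} for $\mathrm{CLE}_4$. Cardy's annulus formulas \cite{Cardy} for simple loops and for percolation were proved with Liouville quantum gravity by Ang, Remy and Sun \cite{ARS} and by Sun, Xu and Zhuang \cite{SXZ}. Miller and Werner \cite{MW} have recently approached questions of this kind directly with SLE martingales, and our case $\kappa=6$ may overlap with their work.

When $c\neq0$ we compute the weighted mass and not the bare avoidance probability, which our method does not reach. Nor do we treat several holes, or restriction measures of exponent other than $5/8$.

Section \ref{S:theta} lists the identities we need. In Section \ref{S:mart} we reduce the problem to a boundary value problem. Keeping track of the final modulus lets us work with solutions that vanish for small $r$, so the singular limit $q\nearrow1$ does not enter. In Section \ref{S:heat} we transform the boundary value problem into one for the ordinary heat equation, which we solve by images in Section \ref{S:main}. Section \ref{S:asymp} contains the asymptotics.

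\section{Theta functions of the annulus}\label{S:theta}

Let $A_q=\{q<|\zeta|<1\}$. We call $r=-\ln q$ the modulus of $A_q$ and of its conformal images. Primes denote spatial derivatives, and the dependence of $E$ on $r$ is suppressed. Set
\[
\ell=E'/E,\qquad \ell_0(x)=S'(x)/S(x)=\tfrac12\cot(x/2),\qquad \mu=\partial_r\ln\eta.
\]
The following facts are classical, see \cite[Chapters XX, XXI]{WW}. The function $\eta^3E$ is Jacobi's odd theta function and is annihilated by $\partial_r-\partial_x^2$. Moreover, $\ell(x)-\mu x$ is the Weierstrass zeta function with periods $2\pi$ and $2ir$. Hence
\begin{equation}\label{E:ell}
\partial_r\ln E=\ell'+\ell^2-3\mu,\qquad \ell(x)=\frac1x+\mu x+O(x^3),
\end{equation}
and the Frobenius--Stickelberger identity reads, for $x=u+v$,
\begin{equation}\label{E:FS}
[\ell(u)+\ell(v)-\ell(x)]^2+\ell'(u)+\ell'(v)+\ell'(x)=3\mu.
\end{equation}
We also have $\ell_0'=-\ell_0^2-1/4$ and $\ell_0(x)=1/x-x/12+O(x^3)$. With $p=e^{-2\pi^2/r}$, Jacobi's imaginary transformation gives
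\begin{equation}\label{E:modular}
\eta(r)=\sqrt{\frac\pi r}\,p^{1/24}\prod_{k=1}^\infty(1-p^k),\qquad
E(x)=\frac r\pi\,e^{x(2\pi-x)/(4r)}\,\Pi\Big(\frac{\pi x}r\Big),
\end{equation}
where
\[
\Pi(s)=\prod_{k=0}^\infty\frac{(1-p^ke^{-s})(1-p^{k+1}e^s)}{(1-p^{k+1})^2}.
\]

Normalize the boundary Poisson kernel to be $(x-y)^{-2}$ in the half-plane. Between $1$ and $e^{ix}$ it equals $-\ell_0'(x)$ in $\U$. In $A_q$, summing over lifts to the covering strip and using \eqref{E:modular}, it equals
\begin{equation}\label{E:poisson}
\sum_{k\in\mathbb Z}\frac{\pi^2}{4r^2\sinh^2(\pi(x+2\pi k)/(2r))}=-\ell'(x)-\frac1{2r}.
\end{equation}

\section{SLE seen from the hole}\label{S:mart}

Fix $\kappa\in(0,8)$. A \emph{hole} is a compact connected set $C\subset\U$, not a single point, such that $\U\setminus C$ is connected. Let $z\ne w$ be points of $\partial\U$. Define $r>0$ and $x\in(0,2\pi)$ by means of the conformal map
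\[
\Phi:\U\setminus C\to A_q,\qquad\Phi(\partial\U)=\partial\U,\quad\Phi(w)=1,\quad\Phi(z)=e^{ix}.
\]
Let $\gamma$ be chordal $\SLE_\kappa$ in $\U$ from $z$ to $w$. It is a continuous curve which almost surely misses any given interior point \cite{RS}. Let $\Lambda$ be the mass of the loops in $\U$ that meet both $\gamma$ and $C$, under the Brownian loop measure of \cite{LW}.

If $\gamma\cap C=\emptyset$, let $D$ be the component of $\U\setminus\gamma$ containing $C$, and let $\rho$ be the modulus of $D\setminus C$. Let $\mathcal E$ be the event that $\gamma\cap C=\emptyset$ and that $C$ lies between $\gamma$ and the counterclockwise arc from $w$ to $z$. By this we mean that $\gamma$ followed by the arc has winding number $1$, rather than $0$, about $C$.

Everything we compute is invariant under automorphisms of $\U$, so we assume $0\in C$. Parameterize $\gamma$ by radial capacity seen from $0$, up to the time $T$ at which it reaches $w$ or disconnects $0$ from $w$. Let $g_t$ be the radial Loewner maps, $e^{iW_t}$ the driving point, $e^{iO_t}=g_t(w)$, and $X_t=W_t-O_t\in(0,2\pi)$. By \cite{SW}, $\gamma$ is a radial $\SLE_\kappa(\kappa-6)$ until $T$. That is,
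\begin{equation}\label{E:W}
dW=\sqrt\kappa\,dB-2\kappa b\,\ell_0(X)\,dt,\qquad dO=-2\ell_0(X)\,dt.
\end{equation}
As $t\nearrow T$, $X_t$ tends to $2\pi$ or to $0$, according as the winding number about $0$ is $1$ or $0$ \cite{Schramm}.

Let $\tau$ be the minimum of $T$ and the hitting time of $C$. For $t<\tau$, let $r_t$ be the modulus of $\U\setminus g_t(C)$. Let $h_t$ be the conformal map from this domain onto a standard annulus, preserving $\partial\U$ and lifted by $\zeta\mapsto e^{i\zeta}$. Write $h_j=h_t^{(j)}(W_t)$ and $Y_t=h_t(W_t)-h_t(O_t)$. With a suitable choice of rotations, the Komatu--Loewner equation takes the form \cite{Dubedat,Zhan04}
\begin{equation}\label{E:KL}
\begin{gathered}
\partial_tr_t=-h_1^2,\\
\partial_th_t(\zeta)=2h_1^2\,\ell\big(h_t(\zeta)-h_t(W_t)\big)-2h_t'(\zeta)\,\ell_0(\zeta-W_t).
\end{gathered}
\end{equation}
In such formulas $\ell$ and $\mu$ are evaluated at modulus $r_t$.

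Define $\Lambda_t$ like $\Lambda$, with $\gamma[0,t]$ in place of $\gamma$. By the bubble decomposition \cite{LW}, $\partial_t\Lambda_t$ is twice the difference between the boundary Poisson kernels of $\U$ and $\U\setminus g_t(C)$, in the limit where both arguments tend to $e^{iW_t}$. (In integrated form this passes from simple curves to general ones by approximation of the driving function, since both sides are continuous under Carath\'eodory convergence.) By \eqref{E:poisson} and \eqref{E:ell},
\begin{equation}\label{E:loop}
\partial_t\Lambda_t=\frac16-\frac13\mathcal Sh+h_1^2\Big(2\mu+\frac1{r_t}\Big),\qquad
\mathcal Sh=\frac{h_3}{h_1}-\frac{3h_2^2}{2h_1^2}.
\end{equation}

After time $T$ the curve does not enter the component of $\U\setminus\gamma[0,T]$ containing $0$. Also, $r_t/2\pi$ is the extremal distance between $C$ and $\partial\U\cup\gamma[0,t]$. Therefore, as $t\nearrow\tau$, we have $r_t\to0$ if $\gamma$ meets $C$. Otherwise $\tau=T$, $r_t\to\rho$ and $\Lambda_t\to\Lambda$.

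Define
\begin{equation}\label{E:L}
\LL=-\partial_r+\frac\kappa2\partial_x^2+2\ell(x)\partial_x+2b\ell'(x)+(2b+c)\mu+\frac c{2r}.
\end{equation}
The next computation is of a standard kind, compare \cite{Bauer,Lawler,Zhan12}. We include it because we need the exact dependence on $r$.

\begin{proposition}\label{P:mart}
If $Z$ is smooth and $\LL Z=0$ on $(0,\infty)\times(0,2\pi)$, then
\[
\mathcal M_t=e^{c\Lambda_t/2}\,[h_t'(W_t)h_t'(O_t)]^b\,S(X_t)^{2b}\,Z(r_t,Y_t)
\]
is a local martingale on $[0,\tau)$.
\end{proposition}

\begin{proof}
Expanding \eqref{E:KL} at $\zeta=W_t$ gives
\[
(\partial_th_t)(W_t)=-3h_2,\qquad
\frac{(\partial_th_t')(W_t)}{h_1}=\frac{h_2^2}{2h_1^2}-\frac{4h_3}{3h_1}+2\mu h_1^2+\frac16.
\]
At the other marked point, $d\ln h_t'(O_t)=2[h_1^2\ell'(Y)-\ell_0'(X)]\,dt$. Put $R=e^{c\Lambda_t/2}[h_1h_t'(O_t)]^b$ and $\tilde b=(2b+c)/12=b(\kappa-2)/4$. In It\^o's formula for $h_1^b$, the $dt$ terms containing $h_2$ and $h_3$ add up to $\frac c6h_1^b\,\mathcal Sh$. In $dR$ this cancels the Schwarzian from \eqref{E:loop}, and we obtain
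\begin{align*}
\frac{dR}R&=b\frac{h_2}{h_1}\,dW+\Big[h_1^2\Big(2b\ell'(Y)+(2b+c)\mu+\frac c{2r_t}\Big)+\tilde b-2b\ell_0'(X)\Big]dt,\\
dY&=h_1\,dW+[2h_1^2\ell(Y)-\kappa bh_2]\,dt.
\end{align*}
In $d(RZ)$ the covariation cancels the term coming from $-\kappa bh_2$. Since $\LL Z=0$, there is a process $\alpha$ with
\[
d(RZ)=\alpha\,dW+[\tilde b-2b\ell_0'(X)]RZ\,dt.
\]
From $dX=dW+2\ell_0(X)\,dt$ and $\ell_0'=-\ell_0^2-1/4$ we get
\[
\frac{d\,[S(X)^{-2b}]}{S(X)^{-2b}}=-2b\ell_0(X)\,dW+[\tilde b-2b\ell_0'(X)]\,dt.
\]
Hence the differential of the quotient $\mathcal M=RZ/S(X)^{-2b}$ is a multiple of $dW+2\kappa b\ell_0(X)\,dt$, which is $\sqrt\kappa\,dB$ by \eqref{E:W}.
\end{proof}

\begin{proposition}\label{P:verify}
Suppose in addition that $Z$ vanishes for $r\le\delta$, for some $\delta>0$. Suppose also that $S^{2b}Z$ extends continuously to $(0,\infty)\times[0,2\pi]$, with value $0$ at $x=0$ and value $f(r)$ at $x=2\pi$. Then
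\[
\mathbb E\big[e^{c\Lambda/2}f(\rho);\,\mathcal E\big]=|\Phi'(z)\Phi'(w)|^b\,|z-w|^{2b}\,Z(r,x).
\]
\end{proposition}

\begin{proof}
The right-hand side is $\mathcal M_0$. We may assume $\delta<r$. Let $\sigma$ be the first time at which $r_t=\delta$, or $\tau$ if there is no such time.

For $t<\sigma$, the conformal map from the standard annulus onto $\U\setminus g_t(C)$ gives, by reflection, a univalent function on $\{e^{-\delta}<|\zeta|<e^\delta\}$. This function omits $0$ and maps $\partial\U$ onto itself. Such functions form a compact family. Thus $h_t'$, $1/h_t'$, $h_t''$ and $h_t'''$ are bounded on $\mathbb R$ by a constant depending only on $\delta$.

By \eqref{E:KL} and \eqref{E:loop}, $d\Lambda_t/dr_t$ is then bounded, and so is $\Lambda_t$. The ratio
\[
h_t'(W_t)h_t'(O_t)\,S(X_t)^2/S(Y_t)^2
\]
is bounded away from $0$ and $\infty$. If $X_t$ tends to $0$ or $2\pi$, this ratio tends to $1$ and $Y_t$ tends to the same endpoint. In particular $\mathcal M$ is bounded on $[0,\sigma)$, and $\mathcal M_0=\mathbb E\,\mathcal M_{\sigma-}$.

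If $\gamma$ meets $C$, or if $\rho\le\delta$, then $r_t\to\delta$ as $t\nearrow\sigma$, and $\mathcal M_{\sigma-}=0$. In the latter case $f(\rho)=0$ as well. In the remaining case $\sigma=T$ and $\mathcal M_{\sigma-}=e^{c\Lambda/2}f(\rho)1_{\mathcal E}$.
\end{proof}

\section{Reduction to the heat equation}\label{S:heat}

For smooth $\psi$, the function $\Gamma(1-\beta)^{-1}\int_0^1s^{-\beta}\psi(s)\,ds$ extends to an entire function of $\beta$, as one sees by subtracting a Taylor polynomial from $\psi$. Locally uniformly in $\beta$, it is bounded by a multiple of $\|\psi\|_{C^M}$ for some $M$. At a positive integer $\beta$ it equals $(-1)^{\beta-1}\psi^{(\beta-1)}(0)$. For other $\beta$, the continued integral is Hadamard's finite part. All endpoint singularities below are understood in this way.

For a smooth function $K(r,y)$ on $(0,\infty)\times(-2\pi,2\pi)$, define
\begin{equation}\label{E:I}
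\I K(r,x)=\frac{\Gamma(\beta)}{\Gamma(2\beta-1)}\,\frac{E(x)^{\beta/2}}{\Gamma(1-\beta)}\int_0^x\frac{K(r,x-2u)}{[E(u)E(x-u)]^\beta}\,du.
\end{equation}
The substitution $u=xs$ shows that $\I K$ is smooth on $(0,\infty)\times(0,2\pi)$. It depends only on the even part of $K(r,\cdot)$. Put
\[
N(r)=(\pi/r)^{c/2}\,\eta(r)^{1-c}.
\]
For Gaussian $K$, and up to the normalization in $r$, the next lemma is due to Byun, Kang and Tak \cite{BKT}.

\begin{lemma}\label{L:pde}
We have $\LL(N^{-1}\I K)=N^{-1}\I\big(\frac\kappa2K''-\partial_rK\big)$.
\end{lemma}

\begin{proof}
Fix $K$, drop the constant $\Gamma(\beta)/\Gamma(2\beta-1)$, and regard $\kappa$, $b$ and $c$ as functions of $\beta$. Both sides are analytic in $\beta\in\mathbb C\setminus\{0\}$. We may therefore assume $\Re\beta<-2$, so that we can differentiate under the integral without boundary terms.

Let $v=x-u$ and $\Psi=N^{-1}E(x)^{\beta/2}[E(u)E(v)]^{-\beta}$, a function of $(r,x,u)$. Then
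\[
\partial_x\ln\Psi=\tfrac\beta2\ell(x)-\beta\ell(v),\qquad\partial_u\ln\Psi=\beta\ell(v)-\beta\ell(u),
\]
and, by \eqref{E:ell},
\begin{align*}
\partial_r\ln\Psi&=\tfrac\beta2(\ell'+\ell^2)(x)-\beta(\ell'+\ell^2)(u)-\beta(\ell'+\ell^2)(v)\\
&\quad+\big(\tfrac92\beta-1+c\big)\mu+\tfrac c{2r}.
\end{align*}
Write $K$ for $K(r,x-2u)$. Using $\kappa/2=2/\beta$ and $2b=3\beta/2-1$, we collect terms to find
\begin{multline*}
\LL(\Psi K)+2\,\partial_u\big[(\ell(x)-\ell(v))\Psi K\big]=\Psi\big(\tfrac\kappa2K''-\partial_rK\big)\\
+\beta\Psi K\Big([\ell(u)+\ell(v)-\ell(x)]^2+\ell'(u)+\ell'(v)+\ell'(x)-3\mu\Big).
\end{multline*}
The second line vanishes by \eqref{E:FS}. Integration over $u\in(0,x)$ removes the total derivative.
\end{proof}

We now compute the boundary values of $\I K$. The calculation resembles the one for Coulomb gas integrals in the half-plane \cite{FK}. Here, as $x\to2\pi$, both ends of the interval of integration are pinched.

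\begin{lemma}\label{L:bdry}
Let $0<\kappa<8$ and let $K$ be smooth on $(0,\infty)\times[-2\pi,2\pi]$. Then, locally uniformly in $r$,
\[
S(x)^{2b}\,\I K(r,x)\to
\begin{cases}
nK(r,0),&x\searrow0,\\
K(r,2\pi)+K(r,-2\pi),&x\nearrow2\pi.
\end{cases}
\]
\end{lemma}

\begin{proof}
Note that $2b+\beta/2=2\beta-1>0$, and that $E(u)/u$ is smooth and equals $1$ at $u=0$. Substituting $u=xs$, we see that the first limit is $K(r,0)$ times
\[
\frac{\Gamma(\beta)\Gamma(1-\beta)}{\Gamma(2\beta-1)\Gamma(2-2\beta)}=\frac{\sin\pi(2\beta-1)}{\sin\pi\beta}=n.
\]

For the second limit let $x=2\pi-\varepsilon$, so that $S(x)^{2b}E(x)^{\beta/2}\sim\varepsilon^{2\beta-1}$. Use smooth cutoffs of fixed width to split the integral into a middle part and two end parts. The middle part stays bounded and does not contribute. Since $E(x-u)=E(u+\varepsilon)$, the part near $u=0$ has the form
\[
\frac1{\Gamma(1-\beta)}\int_0^\infty\frac{\psi_\varepsilon(u)\,du}{u^\beta(u+\varepsilon)^\beta}
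=\frac{\varepsilon^{1-2\beta}}{\Gamma(1-\beta)}\int_0^\infty\frac{\psi_\varepsilon(\varepsilon s)\,ds}{s^\beta(1+s)^\beta}.
\]
Here $\psi_\varepsilon$ and each of its derivatives are bounded uniformly in $\varepsilon$, and $\psi_\varepsilon(0)\to K(r,2\pi)$. Thus $\psi_\varepsilon(\varepsilon s)\to K(r,2\pi)$ in $C^M[0,1]$. On $[1,\infty)$ dominated convergence applies, because $2\beta>1$. Finally,
\[
\frac1{\Gamma(1-\beta)}\int_0^\infty\frac{ds}{s^\beta(1+s)^\beta}=\frac{\Gamma(2\beta-1)}{\Gamma(\beta)}.
\]
So this end contributes $K(r,2\pi)$. By the symmetry $u\mapsto x-u$, the other end contributes $K(r,-2\pi)$.
\end{proof}

\section{The exact formula}\label{S:main}

Let $[j]=\sin(j\pi\beta)/\sin(\pi\beta)$, defined by continuity for integer $\beta$. Then $|[j]|\le j$ and
\begin{equation}\label{E:cheb}
[0]=0,\qquad[1]=1,\qquad[j-1]+n[j]+[j+1]=0.
\end{equation}
For a bounded Borel function $f$ on $(0,\infty)$ and $y>0$, set
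\begin{equation}\label{E:V}
V_f(r,y)=\int_0^r\frac{y\,e^{-y^2/(2\kappa(r-s))}}{\sqrt{2\pi\kappa}\,(r-s)^{3/2}}\,N(s)f(s)\,ds.
\end{equation}
By \eqref{E:modular} and $c\le1$, we have $N(s)=O(s^{-1/2})$ as $s\to0$, so the integral converges. For $|y|<2\pi$ put
\[
K_f^{\rm odd}(r,y)=\sum_{j=1,3,\dots}[j]\,V_f(r,2\pi j-y),\qquad
K_f^{\rm even}(r,y)=\sum_{j=2,4,\dots}[j]\,V_f(r,2\pi j-y).
\]

\begin{theorem}\label{T:main}
Let $0<\kappa<8$. For every hole $C$, all distinct $z,w\in\partial\U$, and every bounded Borel function $f$,
\begin{equation}\label{E:main}
\mathbb E\big[e^{c\Lambda/2}f(\rho);\,\mathcal E\big]=|\Phi'(z)\Phi'(w)|^b\,|z-w|^{2b}\,Z_f(r,x),
\end{equation}
where
\[
Z_f(r,x)=\frac{\I K_f^{\rm odd}(r,x)+\I K_f^{\rm even}(r,2\pi-x)}{N(r)}.
\]
For passage on the other side of $C$, replace $x$ by $2\pi-x$.
\end{theorem}

\begin{proof}
First let $f$ be smooth with compact support in $(0,\infty)$, and extend $\varphi=Nf$ by zero to $\mathbb R$. Then $V_f(r,y)=\mathbb E\,\varphi(r-T_y)$, where $T_y$ is the hitting time of $y$ by $\sqrt\kappa B$. Thus $\partial_rV_f=\frac\kappa2V_f''$, $V_f(r,0)=\varphi(r)$, and $V_f$ vanishes for small $r$. All $r$-derivatives of $V_f$ are continuous up to $y=0$, so by the heat equation $V_f$ is smooth up to $y=0$. All its derivatives have Gaussian decay in $y$, locally uniformly in $r$.

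It follows that $K_f^{\rm odd}$ and $K_f^{\rm even}$ are smooth solutions of the same heat equation on $(0,\infty)\times[-2\pi,2\pi]$. The operator $\LL$ is invariant under $x\mapsto2\pi-x$, so Lemma \ref{L:pde} gives $\LL Z_f=0$.

Write $v_j=V_f(r,2\pi j)$. By Lemma \ref{L:bdry} and \eqref{E:cheb}, the limit of $NS^{2b}Z_f$ at $x=0$ is
\[
n\sum_{j=1,3,\dots}[j]v_j+\sum_{j=2,4,\dots}[j](v_{j-1}+v_{j+1})=0,
\]
and its limit at $x=2\pi$ is
\[
\sum_{j=1,3,\dots}[j](v_{j-1}+v_{j+1})+n\sum_{j=2,4,\dots}[j]v_j=v_0=N(r)f(r).
\]
Proposition \ref{P:verify} now gives \eqref{E:main} for such $f$.

To extend the formula, fix $r$ and $x$. The values of $y$ at which $V_f$ enters $Z_f(r,x)$ are bounded away from $0$. For such $y$, the kernel in \eqref{E:V} and its $y$-derivatives have Gaussian bounds in $y$, uniformly in $s$. Hence $f\mapsto Z_f(r,x)$ is integration against an integrable function on $(0,r)$. The left-hand side of \eqref{E:main} is integration against a positive measure. The two sides agree on test functions, and therefore on all bounded Borel functions. The last statement follows by reflection.
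\end{proof}

In particular, $Z_1(r,x)+Z_1(r,2\pi-x)$ is the chordal partition function of $A_q$. Under the normalized weighted measure, $\mathcal E$ has probability $Z_1(r,x)/[Z_1(r,x)+Z_1(r,2\pi-x)]$.

For $f=1$ the integral \eqref{E:V} can be evaluated. Define $a_k$ and $y_k$ by
\[
\prod_{k=1}^\infty(1-p^k)^{1-c}=\sum_{k=0}^\infty a_kp^k,\qquad y_k=\pi\sqrt{\kappa(1-c+24k)/6}.
\]
Note that $y_0=\pi|\kappa-4|/2$. For $C=\{|\zeta|\le q\}$, $z=e^{ix}$ and $w=1$, let
\[
F_\kappa(r,x)=\mathbb E\big[e^{c\Lambda/2};\,\gamma\cap C=\emptyset\big].
\]
Thus $F_{8/3}=F$, and $F_6$ is the probability that $\SLE_6$ avoids the disk.

\begin{corollary}\label{C:F}
We have $F_\kappa(r,x)=G_\kappa(r,x)+G_\kappa(r,2\pi-x)$, where $G_\kappa=S^{2b}\,\I K/N$ and
\begin{equation}\label{E:K}
K(r,y)=\sqrt{\frac\pi r}\,\sum_{j=1}^\infty\sum_{k=0}^\infty[j]\,a_k\exp\Big(-\frac{(2\pi j+y_k-y)^2}{2\kappa r}\Big).
\end{equation}
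\end{corollary}

\begin{proof}
By \eqref{E:modular}, $N(s)=\sqrt{\pi/s}\sum_ka_ke^{-y_k^2/(2\kappa s)}$, and $\sum|a_k|p^k<\infty$ for all $p<1$. Decomposing a Brownian path from $0$ to $y+y_k$ at its first visit to $y$, we get
\[
V_1(r,y)=\sqrt{\pi/r}\,\sum_ka_ke^{-(y+y_k)^2/(2\kappa r)}.
\]
So $K=K_1^{\rm odd}+K_1^{\rm even}$. Now add the contributions of the two sides in Theorem \ref{T:main}.
\end{proof}

When $c=0$ the double series reduces to a single one.

\begin{theorem}\label{T:83}
For $\kappa=8/3$ and the round hole, $P(\mathcal E)=G_{8/3}(r,x)$, and this function is given by \eqref{E:G83} and \eqref{E:K83}. For $\kappa=6$,
\[
G_6(r,x)=\frac{\Gamma(2/3)}{\Gamma(1/3)^2}\,\frac{E(x)^{1/3}}{\eta(r)}\int_0^x\frac{K_6(r,x-2u)}{[E(u)E(x-u)]^{2/3}}\,du,
\]
where
\begin{equation}\label{E:K6}
K_6(r,y)=\frac1{\sqrt3}\sum_{m=1}^\infty\Big(\cos\frac{\pi m}2-\cos\frac{5\pi m}6\Big)q^{m^2/12}\cos\frac{my}6.
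\end{equation}
\end{theorem}

\begin{proof}
Here $N=\eta$. Euler's pentagonal number theorem states that
\[
\prod_{k\ge1}(1-p^k)=\sum_{m\ge1}\chi(m)p^{(m^2-1)/24},\qquad\text{where}\quad\sum_{m\ge1}\chi(m)t^m=\frac{t-t^5}{1+t^6}.
\]
For $k=(m^2-1)/24$ we have $y_k=\pi m\sqrt{\kappa/6}$. Also $\sum_j[j]t^j=t/(1+nt+t^2)$.

For $\kappa=8/3$ we have $n=0$, so $K_1^{\rm even}=0$ and $P(\mathcal E)=G_{8/3}$. The Gaussians in \eqref{E:K} are centered at $\frac{2\pi}3(3j+m)$. Grouped by the value of $3j+m$, their coefficients have generating function
\[
\frac{t^3}{1+t^6}\cdot\frac{t-t^5}{1+t^6}=\sum_{k\ge1}(-1)^{k-1}k\,(t^{6k-2}-t^{6k+2}).
\]
Replacing $y$ by $-y$ in the terms of index $6k+2$ leaves $\I K$ unchanged and yields \eqref{E:K83}. The constant in \eqref{E:I} is $\Gamma(3/2)/\Gamma(-1/2)=-1/4$.

For $\kappa=6$ we have $n=1$, the centers are $\pi(2j+m)$, and the generating function is
\[
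\frac{t^2}{1+t^2+t^4}\cdot\frac{t-t^5}{1+t^6}=\frac{t^3-t^5-t^7+t^9}{1-t^{12}}.
\]
The even part of $K$ is therefore $\frac12\sqrt{\pi/r}\sum_{k\in\mathbb Z}\epsilon_ke^{-(y-\pi k)^2/(12r)}$. Here $\epsilon_k=1$ for $k\equiv\pm3$ and $\epsilon_k=-1$ for $k\equiv\pm5$ modulo $12$, and $\epsilon_k=0$ otherwise. Poisson summation turns this into \eqref{E:K6}.
\end{proof}

\begin{remark}
The series \eqref{E:K83} satisfies
\[
\frac{K_{8/3}(r,0)}{\eta(r)}=\prod_{k\ge1}(1-p^k)^{-1}\sum_{k\in\mathbb Z}(-1)^{k-1}k\,p^{3k^2/2-k+1/8}.
\]
Up to a constant, this is the mass of non-contractible self-avoiding loops in the annulus \cite{Cardy,ARS}.
\end{remark}

\section{Asymptotics for small holes and thin annuli}\label{S:asymp}

In this section $x\in(0,2\pi)$ is fixed. For small holes we need one integral.

\begin{lemma}\label{L:mean}
Let $\beta>0$ not be an integer, and let
\[
Q(x)=\int_0^x\frac{\cos(\beta(x-2u)/2)}{[S(u)S(x-u)]^\beta}\,du.
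\]
Then $Q(x)+Q(2\pi-x)=2\pi$.
\end{lemma}

\begin{proof}
By analytic continuation we may assume $\beta<1$. With $\theta=x/2$ and $\phi=\theta-u$,
\[
Q(x)=\int_{-\theta}^\theta e^{-i\beta\phi}(2\cos\phi-2\cos\theta)^{-\beta}\,d\phi.
\]
The integrand is the boundary value at $\zeta=e^{i\phi}$ of the function $(1-2\zeta\cos\theta+\zeta^2)^{-\beta}$, which lies in the Hardy space $H^1(\U)$. Replacing $\zeta$ by $-\zeta$ shows that the integral over the complementary arc is $Q(2\pi-x)$. The claim is now the mean value property.
\end{proof}

\begin{theorem}\label{T:small}
As $q\searrow0$, \eqref{E:small} holds, and
\[
1-F_6(r,x)=\frac{2^{4/3}\pi^2}{\Gamma(1/3)^3}\,q^{1/4}\sin^{1/3}(x/2)+O(q^{5/4}).
\]
\end{theorem}

\begin{proof}
Poisson summation gives
\[
\sqrt{\frac\pi r}\sum_{k\in\mathbb Z}e^{i\theta k}e^{-3(\xi-4\pi k)^2/(16r)}
=\frac1{\sqrt3}\sum_{\lambda\in(\theta+2\pi\mathbb Z)/4\pi}e^{-4r\lambda^2/3+i\lambda\xi}.
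\]
Differentiating at $\theta=\pi$ and setting $\xi=y+4\pi/3$, we obtain
\[
K_{8/3}(r,y)=\frac1{2\pi\sqrt3}\sum_{m=1,3,\dots}q^{m^2/12}\Big[\frac{2mr}3\sin\frac{m\xi}4-\xi\cos\frac{m\xi}4\Big].
\]
The even part in $y$ of the term $m=3$ is $\frac2{3\sqrt3}q^{3/4}\cos(3y/4)$. Moreover, $E/S=1+O(q^2)$ in every $C^M$ norm, and $\eta=q^{1/12}(1+O(q^2))$. So \eqref{E:G83} and Lemma \ref{L:mean} give
\[
F(r,x)=\alpha_0(x)+r\alpha_1(x)-\frac{S(x)^2}4\cdot\frac2{3\sqrt3}\cdot2\pi\,q^{2/3}+O(rq^2),
\]
where $\alpha_0$ and $\alpha_1$ come from $m=1$. Since $\gamma$ almost surely misses $0$, we have $F\to1$ as $r\to\infty$. Thus $\alpha_0=1$ and $\alpha_1=0$, which proves \eqref{E:small}.

For $\kappa=6$ we argue in the same way with \eqref{E:K6}. The term $m=2$ is $-\frac{\sqrt3}2q^{1/3}\cos(y/3)$, and the term $m=3$ vanishes. Hence
\[
1-F_6(r,x)=\sqrt3\,\pi\,\frac{\Gamma(2/3)}{\Gamma(1/3)^2}\,S(x)^{1/3}q^{1/4}+O(q^{5/4}).
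\]
It remains to use $\Gamma(1/3)\Gamma(2/3)=2\pi/\sqrt3$.
\end{proof}

\begin{remark}
For SLE in the upper half-plane from $0$ to $\infty$, the constant $\hat c_\kappa$ of \cite{LR} is defined by
\[
P\{\operatorname{dist}(\zeta,\gamma)\le\varepsilon\}\sim\hat c_\kappa\,(\varepsilon/\Im\zeta)^{1-\kappa/8}\sin^{8/\kappa-1}(\arg\zeta).
\]
Mapping to $\U$, we have $q\sim\varepsilon/(2\Im\zeta)$ and $\sin(x/2)=\sin(\arg\zeta)$. Thus
\[
\hat c_{8/3}=\frac{2^{4/3}\pi}{3\sqrt3},\qquad\hat c_6=\frac{2^{13/12}\pi^2}{\Gamma(1/3)^3}.
\]
\end{remark}

\begin{remark}
For $\kappa=8/3$, the equation $\LL(S^{-5/4}F)=0$ is the one in \cite[Theorem 6.1]{Bauer}. The conditions listed there, namely $F=1$ at $x=0,2\pi$ and $F\to1$ as $q\searrow0$, do not by themselves determine the solution. Indeed, let $G_*=S^{5/4}\,\I K_*/\eta$ with $K_*=q^{3/4}\cos(3y/4)$. By Lemmas \ref{L:pde}, \ref{L:bdry} and \ref{L:mean}, the function $G_*(r,x)+G_*(r,2\pi-x)$ solves the equation, vanishes at both endpoints, and is asymptotic to $-2\pi q^{2/3}\sin^2(x/2)$. So the constant in \eqref{E:small} depends on information at $q=1$.
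\end{remark}

We turn to thin annuli. Let
\[
(\nu,\lambda_\kappa)=
\begin{cases}
\Big(\dfrac{6-\kappa}{2\kappa},\ 1\Big),&0<\kappa\le4,\\[3mm]
\Big(\dfrac{\kappa-2}{2\kappa},\ \dfrac{\Gamma(\beta)}{\Gamma(2\beta-1)\Gamma(2-\beta)}\Big),&4<\kappa<8.
\end{cases}
\]

\begin{theorem}\label{T:thin}
There is $\delta=\delta(\kappa,x)>0$ such that, as $r\searrow0$,
\[
F_\kappa(r,x)=\lambda_\kappa\Big(\frac{\pi S(x)}r\Big)^{2b}\Big[e^{-\pi\nu x/r}+e^{-\pi\nu(2\pi-x)/r}\Big]\big(1+O(e^{-\delta/r})\big).
\]
\end{theorem}

\begin{proof}
The value of $\delta$ may decrease from line to line. Put $s=\pi u/r$, $L=\pi x/r$ and $y=x-2u$. By \eqref{E:modular},
\[
\frac{E(x)^{\beta/2}\,du}{[E(u)E(x-u)]^\beta}
=\Big(\frac\pi r\Big)^{2b}e^{(y^2-2\pi x)/(2\kappa r)}\frac{\Pi(L)^{\beta/2}\,ds}{[\Pi(s)\Pi(L-s)]^\beta}.
\]
On $[0,L]$ we have $\Pi(s)/(1-e^{-s})=1+O(e^{-\delta/r})$ in every $C^M$ norm. Also $N=\sqrt{\pi/r}\,e^{-y_0^2/(2\kappa r)}(1+O(p))$. Writing $A_{jk}=2\pi j+y_k$, we get from Corollary \ref{C:F}
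\begin{equation}\label{E:sum}
G_\kappa(r,x)=\big(1+O(e^{-\delta/r})\big)\Big(\frac{\pi S(x)}r\Big)^{2b}
\sum_{j,k}[j]\,a_k\,e^{\Delta(A_{jk})/r}J\Big(\frac{2A_{jk}}{\pi\kappa}\Big),
\end{equation}
where $\Delta(A)=(2Ax-A^2+y_0^2-2\pi x)/(2\kappa)$ and
\[
J(\omega)=\frac{\Gamma(\beta)}{\Gamma(2\beta-1)\Gamma(1-\beta)}\int_0^L\frac{e^{-\omega s}\,ds}{[\Pi(s)\Pi(L-s)]^\beta}.
\]

Split this integral at $1$, $L/2$ and $L-1$, and apply the $C^M$ bound of Section \ref{S:heat} on the two end intervals. This shows that $J(\omega)=O(\omega^M)$, uniformly for $\omega\ge1$ and small $r$. For fixed $\omega$, comparison with $\int_0^\infty e^{-\omega s}(1-e^{-s})^{-\beta}ds$ gives
\[
J(\omega)=\frac{\Gamma(\beta)\Gamma(\omega)}{\Gamma(2\beta-1)\Gamma(\omega+1-\beta)}+O(e^{-\delta/r}).
\]

The smallest of the $A_{jk}$ is $A_{10}=2\pi+\pi|\kappa-4|/2$. The corresponding $\omega$ is $2\beta-1$ if $\kappa\le4$, and $1$ if $\kappa>4$. In both cases $J(\omega)=\lambda_\kappa+O(e^{-\delta/r})$, and
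\[
\Delta(A_{10})=-(\pi+y_0)(2\pi-x)/\kappa=-\pi\nu(2\pi-x).
\]
The function $\Delta$ is strictly decreasing on $[2\pi,\infty)$, and the series $\sum j|a_k|A_{jk}^Me^{\Delta(A_{jk})}$ converges. So the other terms of \eqref{E:sum} are together smaller than the first by a factor $O(e^{-\delta/r})$. Adding the same estimate for $G_\kappa(r,2\pi-x)$ completes the proof.
\end{proof}

\end{document}
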